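\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{From a pure phase to Liesegang bands:\\ the spacing law for a Cahn--Hilliard equation\\ with singular potential and reaction term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the Cahn--Hilliard equation with double obstacle potential on a half-line. The initial state is a pure phase, and mass is supplied by a reaction front located at $\alpha\sqrt t$. One reactant is assumed to inhibit precipitation, however weakly. If the interfaces are thin and the source exceeds an explicit threshold, we prove that the solution creates infinitely many bands of the new phase, one at a time. The bands persist forever and obey the time, spacing and width laws of Liesegang patterns, with explicit coefficients and logarithmic errors. As an application, the Flory--Huggins model reproduces any prescribed number of these bands at low temperature.
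\end{abstract}

\section{Introduction}

A chemical reaction can create a new phase in a medium which initially contains none of it. The usual continuum description is a Cahn--Hilliard equation with a source,
\[
\partial_t\varphi-\Delta\mu=S,\qquad \mu=-\Delta\varphi+F'(\varphi)+g,
\]
started from the pure phase $\varphi=-1$. Here $F$ is a singular double-well potential and $g$ accounts for the interaction with other species. Motivated by biomolecular condensates, Grasselli, Scarpa and Signori \cite{GSS} proved that weak solutions with this initial datum exist for a class of reaction terms. This leaves open where and when the new phase appears, and which pattern it forms.

The classical experiment on this question is due to Liesegang \cite{Lie}. A reactant $A$ diffuses into a gel containing a reactant $B$, and the product precipitates in separate bands. The position $x_n$, the time of formation $\tau_n$ and the width $w_n$ of the $n$-th band obey three empirical laws:
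\[
x_n\sim\alpha\sqrt{\tau_n},\qquad x_{n+1}/x_n\to1+p,\qquad w_n\sim \text{const}\cdot x_n .
\]
They are the time law, Jablczynski's spacing law \cite{Jab}, and the width law (see \cite{Racz} for a survey). Antal, Droz, Magnin and R\'acz \cite{ADMR} proposed to explain them by a Cahn--Hilliard equation whose source is the reaction front. They supported this by simulations with a quartic potential.

Formal derivations of the spacing law go back to \cite{Wag,Pra,KR}, where a nucleation threshold is part of the model. Rigorous results are few. Weak solutions to the fast reaction limit of the Keller--Rubinow model were constructed and studied in \cite{HHMO}. For a simplified version of that limit, the sequence of bands was shown in \cite{DO} to break down within a bounded region. Stationary Liesegang-type patterns in reaction-diffusion systems were studied in \cite{Sch}, and Hopf bifurcations from fronts moving at constant speed in the Cahn--Hilliard equation in \cite{GS}. We know of no proof that a solution to a Cahn--Hilliard equation generates the geometric sequence of bands.

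Here we give such a proof for the double obstacle potential, which is the deep quench limit of the Flory--Huggins potential (see \cite{BE}). We consider
\begin{alignat}{2}
&\partial_t\varphi-\mu_{xx}=j(t)\,\delta_{X(t)}&\qquad&\text{for }x>x_0,\ t>t_0,\label{s1}\\
&\mu\in-\varphi_{xx}+\partial I_{[-1,1]}(\varphi)-\varphi+g&&\text{for }x>x_0,\ t>t_0,\label{s2}\\
&\varphi_x=\mu=0&&\text{at }x=x_0,\label{s3}\\
&\varphi(t_0)=-1,\label{s4}
\end{alignat}
where $I_{[-1,1]}$ is the indicator function of convex analysis and
\[
X(t)=\alpha\sqrt t,\qquad j(t)=2\rho X'(t),\qquad X(t_0)=x_0 .
\]
The front thus deposits enough mass to fill a fraction $\rho$ of the region it sweeps. The point source is the fast reaction limit, as in \cite{HHMO}. The condition $\mu=0$ represents a saturated reservoir at the entrance of the medium.

The mechanism is the one behind the formal derivations quoted above. Suppose that the last band starts at $x_n$ and absorbs all the product. Its right end is then $Y=x_n+\rho(X-x_n)$, and $\mu$ grows linearly from $0$ at $Y$ to $j(X-Y)$ at the front. The pure phase can only sustain $\mu\le1$ there. A new band should therefore appear when $j(X-Y)=1$, which gives
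\begin{equation}\label{pdef}
p=\frac1{\Gamma-1},\qquad \Gamma:=\alpha^2\rho(1-\rho).
\end{equation}

The main difficulty is that nucleation is an instability which the equation has to produce by itself, infinitely many times. A second droplet left over from one nucleation event could grow later and destroy the law. So we must show that each event yields exactly one droplet, although the equation has no comparison principle. The key point is that, at the scale of the nucleus, the constrained energy has a single branch of minimizers, separated by an energy gap from all other critical points. The solution cannot cross this gap. We also need to control the old bands for infinite time. This follows from a screening effect: each interface transmits only a small fraction of the flux that it receives.

Section~\ref{sec:main} contains the assumptions and the main result, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:log} treats the Flory--Huggins potential, and Section~\ref{sec:final} discusses what remains open. Two auxiliary propositions are proved in the Appendix.

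\section{Notation, assumptions and main results}\label{sec:main}

\subsection{Notation}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and inner product of $L^2$. We use the variables $u:=1+\varphi$ and $h:=\mu-g$, so that \eqref{s2} reads
\begin{equation}\label{ell}
h=-u''+1-u+\xi,\qquad \xi\in\partial I_{[0,2]}(u).
\end{equation}
A pair $(u,h)\in W^{2,\infty}(J)\times H^1(J)$ is \emph{admissible} on an interval $J$ if \eqref{ell} holds a.e. The map $(u,h)\mapsto(2-u,-h)$ preserves admissibility. We set
\[
E(u;J):=\int_J\Big(\frac{u'^2}2+u-\frac{u^2}2\Big),\qquad
e(M):=\begin{cases}M-\frac{M^2}{4\pi}&\text{if }0\le M\le2\pi,\\ \pi&\text{if }M\ge2\pi.\end{cases}
\]

A \emph{kink} is a component $(a,b)$ of $\{0<u<2\}$ with $b-a\le9$ and $\{u(a),u(b)\}=\{0,2\}$. A \emph{drop} is a component $(a,b)$ of $\{u>0\}$, with $u(a)=u(b)=0$, of one of two types:
\begin{itemize}[nosep]
\item $b-a\le9$ and $u<2$ in $(a,b)$;
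\item two kinks joined by an interval, possibly a point, on which $u=2$.
\end{itemize}
In all cases $a$ and $b$ are interior points of $J$, so that $u'(a)=u'(b)=0$. The \emph{mass} of a drop is $\int_a^bu$.

An \emph{exact kink} is a translate or a reflection of $1+\sin x$, $|x|\le\pi/2$, extended by $0$ and $2$. An \emph{exact drop} of mass $M\le2\pi$ is a translate of $\frac M{2\pi}(1+\cos x)$, $|x|\le\pi$, extended by $0$. For $M>2\pi$ it consists of two exact kinks joined by an interval of length $M/2-\pi$ on which it equals $2$. These are known stationary states (see \cite{BE}).

\subsection{Assumptions}

We assume the following.
\begin{enumerate}[label={\bf A\arabic*}]
\item\label{A1} $\alpha>0$, $\rho\in(0,1)$ and $\Gamma=\alpha^2\rho(1-\rho)>1$. We set $\kappa:=\alpha^2\rho>1$, so that $j=\kappa/X$.
\item\label{A2} $g(x,t)=G(x/X(t))$, where $G$ is continuous and nondecreasing, vanishes on $[0,1]$, is $C^1$ on $[1,\infty)$, and satisfies $\chi:=G'(1^+)/\kappa>0$.
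\end{enumerate}

\begin{remark}\rm
Suppose that $A$ and $B$ are initially separated, have the same diffusivity and react instantaneously. Then the difference of their concentrations solves the heat equation, and the source has the form \eqref{s1}. The concentration of $B$ is proportional to $(1-{\rm erfc}(\omega x/X)/{\rm erfc}(\omega))_+$ for some $\omega>0$, and every positive multiple of it satisfies \ref{A2}. Thus \ref{A2} says that unreacted $B$ inhibits precipitation. The effect may be arbitrarily weak, and $G$ does not enter \eqref{pdef}.
\end{remark}

We need two results on the elliptic problem. The first collects elementary properties of kinks and drops. Its first item is essentially an inequality of Sz.-Nagy \cite{Nagy}.

\begin{proposition}\label{prop:static}
Let $M_*>0$. There are $\eta_0,C>0$ such that the following hold. The constants in {\rm(P3)} can be taken independent of $M_*$. In {\rm(P2)--(P5)} the pair $(u,h)$ is admissible.
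\begin{enumerate}[label={\rm(P\arabic*)}]
\item If $u\in H^1(\R)$ has compact support, $0\le u\le2$ and $\int u=M$, then $E(u;\R)\ge e(M)$.
\item If $u(x)>0$ and $u<2$ on $J=[x-\frac12,x+\frac12]$, then $\min_J(1-h)\le9\max_Ju$. If $u<2$ on a closed interval of length $\pi$, then $h\le1$ at some point of it.
\item If $I$ is a kink and $\eta:=\|h'\|_{L^2(I)}\le\eta_0$, then
\[
|h|\le C\eta\ \text{ on }I,\qquad \big||I|-\pi\big|\le C\eta,\qquad 0\le E(u;I)-\tfrac\pi2\le C\eta^2 .
\]
Moreover, $u|_I$, extended by constants, is uniformly within $C\eta$ of an exact kink.
\item If $I$ is a drop of mass $M\le M_*$ and $\eta:=\|h'\|_{L^2(I)}\le\eta_0M$, then
\[
|h-e'(M)|\le C\eta\ \text{ on }I,\qquad 0\le E(u;I)-e(M)\le C\eta^2 .
\]
Moreover, $u1_I$ is uniformly within $C\eta$ of an exact drop of mass $M$.
\item Let $\bar u$ be an exact kink, or an exact drop of mass at most $M_*$. Let $A=\frac12\max\bar u$, and let $J_r$ be the closed $r$-neighborhood of the convex hull of $\{0<\bar u<2\}$. Assume
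\[
\|u-\bar u\|_{L^\infty(J_2)}+\|h'\|_{L^2(J_2)}\le\eta_0A .
\]
Then $|1-h-A|\le A/4$ on $J_2$ and $u=\bar u$ on $J_{3/2}\setminus J_{1/2}$. In the first case $\{0<u<2\}\cap J_{3/2}$ is a single kink. In the second case $\{u>0\}\cap J_{3/2}$ is a single drop.
\end{enumerate}
\end{proposition}

The second result is the energy gap which governs nucleation. Set
\[
V_0(y):=(-y)_++\chi y_+,\qquad \J(U):=\int_\R\Big(\frac{U'^2}2-\frac{U^2}2+V_0U\Big),
\]
and let $\iota(m)$ be the infimum of $\J$ over the nonnegative $U\in H^1(\R)$ with $\int U=m$.

\begin{proposition}\label{prop:gap}
We have $0\le\iota(m)+m^2/4\pi\le Cm$, with $C$ depending only on $\chi$. For $m>0$ there is a unique minimizer $U_m\in W^{2,\infty}(\R)$. The set $\{U_m>0\}$ is an interval of length less than $2\pi$ containing $0$, and $V_0-U_m''-U_m$ is constant on it.

Moreover, given $K,R>0$, there are $\beta>0$ and $B\in C^1([0,K])$, with $\iota<B\le\iota+1$, having the following properties. Let $U\in W^{2,\infty}(\R)$ be nonnegative, supported in $[-R,R]$ and of class $C^2$ on $\{U>0\}$, with $m=\int U\in(0,K]$.
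\begin{enumerate}[label={\rm(Q\arabic*)}]
\item If $|\J(U)-B(m)|\le\beta$, then the oscillation of $V_0-U''-U$ on $\{U>0\}$ is at least $\beta$.
\item If $m=K$ and $\J(U)\le B(K)+\beta$, then $\|U-U_K\|_\infty\le1$.
\end{enumerate}
\end{proposition}

\subsection{Main results}

A \emph{solution} to \eqref{s1}--\eqref{s4} is a pair $(\varphi,\mu)$ such that, for every $T>t_0$,
\[
\varphi\in H^1(t_0,T;H^1_{\rm loc}[x_0,\infty))\cap L^\infty(t_0,T;H^2_{\rm loc}[x_0,\infty)),\qquad \mu\in L^\infty(t_0,T;H^1_{\rm loc}[x_0,\infty)),
\]
and such that $\varphi=-1$ and $\mu_x=0$ outside a bounded set for $t\le T$. Equation \eqref{s1} is understood in distributions. A \emph{band} is a component of $\{\varphi>-1\}$ on which $\varphi=1$, except in two end layers of width at most $4$.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A2} and let $p$ be given by \eqref{pdef}. There are $L,C>0$, depending only on $\alpha,\rho,G$, such that for $x_0\ge L$ problem \eqref{s1}--\eqref{s4} has a unique solution. Moreover, there are times $t_0=\tau_0<\tau_1<\dots$, with $\tau_n\to\infty$, such that the following hold with $x_n:=\alpha\sqrt{\tau_n}$.
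\begin{enumerate}[label={\rm(\roman*)}]
\item For $\tau_n\le t<\tau_{n+1}$, the set $\{\varphi(t)>-1\}$ consists of $n$ bands and of a nucleus lying within distance $C\log x_n$ of $X(t)$. The nucleus is empty unless $X(t)\ge x_{n+1}-C\log x_n$.
\item For $k\ge1$ and all $t\ge\tau_k$, the ends of the $k$-th band are within $C\log x_k$ of
\[
x_k\qquad\text{and}\qquad x_k+\rho\big(\min\{X(t),x_{k+1}\}-x_k\big).
\]
\item $|x_1-\frac\kappa{\kappa-1}x_0|\le C\log x_0$, and $|x_{n+1}-(1+p)x_n|\le C\log x_n$ for $n\ge1$.
\item As $t\to\infty$, $1+\varphi(t)$ converges locally uniformly to an infinite sum of exact drops with disjoint supports $[z_n,z_n+w_n]$. For some $Q>0$, as $n\to\infty$,
\begin{alignat*}{2}
z_n&=\alpha\sqrt{\tau_n}+O(n)&\qquad&\text{\rm(time law)},\\
z_n&=Q(1+p)^n+O(n)&&\text{\rm(spacing law)},\\
w_n&=\rho p\,z_n+O(n)&&\text{\rm(width law)}.
\end{alignat*}
\end{enumerate}
\end{theorem}

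\begin{remark}\rm
Measure space in units of $x_0$ and time in units of $x_0^2$. Then the medium starts at $1$, and $-\varphi_{xx}$ becomes $-\varepsilon^2\varphi_{xx}$ with $\varepsilon=1/x_0$. So $x_0\ge L$ means that the interfaces are thin. The theorem holds for each fixed small $\varepsilon$ and for all times. The same functions solve the problem in a cylindrical tube of any dimension with a planar front and homogeneous Neumann conditions on the lateral wall.
\end{remark}

\section{Formation of the bands}\label{sec:proof}

The proof of Theorem~\ref{thm:main} is a continuation argument in five steps.
\begin{enumerate}[label={\bf(\Roman*)}]
\item {\bf Setting.} We solve the problem on a bounded interval and describe the structure to be propagated.
\item {\bf Energy estimates.} Assuming this structure, we bound the dissipation in the kinks. As in the slow motion theory of \cite{OR}, we use that the dissipation controls the excess energy.
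\item {\bf Nucleation.} Proposition~\ref{prop:gap} forces the nucleus to become a single drop.
\item {\bf Growth and freezing.} The drop becomes a band close to the front, and the old bands stop moving.
\item {\bf Continuation.} The resulting estimates improve on the assumed ones, so the structure persists.
\end{enumerate}

Below, $K$ is a large constant and $x_0$ is large depending on $K$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\alpha,\rho,G$. The constants $c_K,C_K$ may also depend on $K$. We write $o(1)$ for quantities which tend to zero as $x_0\to\infty$ for fixed $K$, uniformly in time.

\subsection{Step (I)}

Fix $T>t_0$ and $\Lambda\ge3X(T)$. We work on $\Omega=(x_0,\Lambda)$ with $\varphi_x=\mu_x=0$ at $\Lambda$. Set
\[
V:=j(X-x)_++g,\qquad \nu:=h-1+V,\qquad \sigma:=\nu_x+j=h_x+(V_x+j).
\]
Then
\begin{equation}\label{eq}
u_t=\nu_{xx}=\sigma_x,\qquad h(x_0)=0,\qquad \nu_x(\Lambda)=0 .
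\end{equation}
We have $V_x+j=0$ for $x<X$. By \ref{A2}, for $x\le2X$,
\begin{equation}\label{V}
0\le V_x+j\le Cj,\qquad cj|x-X|\le V\le Cj|x-X|,\qquad |V_t|\le Cj^2 .
\end{equation}

Let $\mathcal Nv$ be the solution of $-\psi''=v$, $\psi(x_0)=\psi'(\Lambda)=0$. Let $\mathcal H$ be the completion of $L^2(\Omega)$ for the product $(v,w)_*:=(v,\mathcal Nw)$. Put $W:=V+1-j(X-x_0)$ and $\mathcal K:=\{v\in H^1(\Omega):0\le v\le2\}$. Since $\mu=-\mathcal Nu_t+j(\min\{x,X\}-x_0)$, the problem amounts to finding $u(t)\in\mathcal K$ with $u(t_0)=0$ and
\begin{equation}\label{VI}
(u_t,v-u)_*+(u_x,v_x-u_x)+(W-u,v-u)\ge0\qquad\forall\,v\in\mathcal K .
\end{equation}
The symmetric form $\|v_x\|^2-\|v\|^2$ becomes coercive on $H^1$ after adding a multiple of $\|v\|_*^2$. Also, $W\in H^1(t_0,T;L^2)$. Since $W(t_0)\ge0$, the initial datum solves the stationary inequality at $t_0$. Under these three conditions the inequality has a unique solution, and
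\[
u\in W^{1,\infty}(t_0,T;\mathcal H)\cap H^1(t_0,T;H^1(\Omega))
\]
(see \cite[Ch.~5]{Bar}). Regularity for the one-dimensional obstacle problem gives $u\in L^\infty(t_0,T;W^{2,\infty}(\Omega))$. In particular, $u$ is uniformly continuous. Note that $u=0$ as long as $j(X-x_0)\le1$.

Let $D:=\|u_t\|_*^2=\|\nu_x\|^2$. We test \eqref{VI} at two times with each other's value and pass to the limit in the difference quotients. For a.e.\ $s<t$ this gives
\begin{equation}\label{Dineq}
D(t)\le D(s)+2\int_s^t\big(\|u_t\|^2-\|u_{xt}\|^2-(W_t,u_t)\big).
\end{equation}
The integrand is bounded above, by a constant which may depend on $T$ and $\Lambda$. We take the left-continuous representative of $D$, so that \eqref{Dineq} holds for all $s<t$. At the exceptional times we define $\nu$ as a weak $H^1$ limit from the left. Then $(u,h)$ is admissible and $\|\nu_x\|^2\le D$ at every time.

\begin{lemma}\label{lem:pure}
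Let $J=(y,y')\subset\Omega$ and $u(s)=0$ on $J$. Assume that, for $t\in[s,s']$, $u$ vanishes at $y$, and also at $y'$ if $y'<\Lambda$. Let $\bar\nu$ be the affine function equal to $\nu$ at $y$ and $y'$, or the constant $\nu(y)$ if $y'=\Lambda$. If $\bar h:=\bar\nu+1-V\le1$ on $J$ for a.e.\ $t$, then $u=0$ on $J\times[s,s']$. The same holds with the value $2$ in place of $0$ if $\bar h\ge-1$.
\end{lemma}

\begin{proof}
Let $-\psi''=u$ on $J$, with $\psi(y)=0$ and either $\psi(y')=0$ or, if $y'=\Lambda$, $\psi'(\Lambda)=0$. Since $u_t=(h-\bar h)_{xx}$ and $\xi u\ge0$,
\[
\frac12\frac d{dt}\int_J\psi_x^2=-\int_J(h-\bar h)u\le\int_J(u^2-u_x^2)=\int_J(\psi_xu_x-u_x^2)\le\frac14\int_J\psi_x^2 .
\]
Gronwall's lemma gives the first claim. The second follows by symmetry.
\end{proof}

\noindent{\bf The structure.} Let $\ell_*\ge30$ be an absolute constant, fixed in Step (II), and let $M_*:=2\ell_*+100$. In Steps (II)--(IV) we assume that the following description holds on some interval $[t_0,T']$.

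Time is divided into cycles $[\tau_n,\tau_{n+1}]$, the last one possibly incomplete, and $x_n:=X(\tau_n)$. During cycle $n$ there are ordered kinks $I_k=(a_k,b_k)$, $1\le k\le2n$, and we put $b_0:=x_0$. For $0\le k<2n$ the interval $\Pi_k:=(b_k,a_{k+1})$ has length $\ell_k$. On it, $u=0$ if $k$ is even and $u=2$ if $k$ is odd. The position $Y_k\in I_k$ is the jump point of the step function with the same end values and the same integral over $I_k$ as $u$. We set
\[
Y_0:=x_0,\qquad Y:=Y_{2n},\qquad \zeta:=X-Y-1/j,\qquad \Theta:=D-j^2(Y-x_0).
\]
The \emph{nucleus} is the restriction of $u$ to $(b_{2n},\Lambda)$. Its mass is $M$, and $[a,b]$ is the convex hull of its support. Each cycle has three consecutive stages.
\begin{itemize}
\item[(F)] \emph{Feeding}, until $j(X-Y)$ first reaches $1/2$. Here $M=0$.
\item[(N)] \emph{Nucleation}, until $M$ first reaches $Kj$. Here $\zeta\le j^{-1/4}$. The nucleus is bounded by $K^2j$ and supported in $|x-X|\le K^3$.
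\item[(G)] \emph{Growth}, until $M$ first reaches $M_*$, which defines $\tau_{n+1}$. Here the nucleus is a single drop, and
\[
M\ge Kj/2,\qquad |\zeta|+|a-X|\le j^{-1/4},\qquad V(a)\le M/\sqrt K .
\]
\end{itemize}
At $\tau_{n+1}$ the drop is of the second type, since $M_*>18$, and its kinks become $I_{2n+1}$ and $I_{2n+2}$. We further assume that $\ell_{2n-1}\ge\ell_*$ if $n\ge1$, that
\begin{equation}\label{BD}
D\le Kj\ \text{ in all stages},\qquad \Theta\le K(j^2+jM^2)\ \text{ in (N) and (G)},
\end{equation}
and that, for $1\le k\le n$,
\begin{equation}\label{BY}
|Y_{2k-1}-x_k|+\big|Y_{2k}-x_k-\rho(\min\{X,x_{k+1}\}-x_k)\big|\le\sqrt{x_k}.
\end{equation}
For $k=n$ the minimum is understood to be $X$.

By \eqref{BY}, $j(X-Y)=\Gamma(1-x_n/X)+o(1)$ for $n\ge1$, while $j(X-Y)=\kappa(1-x_0/X)$ for $n=0$. Hence $X\le Cx_n$ in cycle $n$, and each completed cycle satisfies $x_{k+1}\ge(1+c)x_k$. It follows that, for $n\ge1$,
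\begin{equation}\label{geo}
\ell_{2k-2}\ge cx_k\ \ (k\le n),\qquad \ell_{2k-1}\ge cx_k\ \ (k<n),\qquad b_{2n-2}<X,\qquad b_{2n}\le X+C\sqrt{x_n}.
\end{equation}
From one time unit before the start of (N) until the end of the cycle we also have $\frac12-o(1)\le j(X-Y)\le1+o(1)$, and $\ell_{2n-1}\ge cx_n$ if $n\ge1$.

\subsection{Step (II)}

Set
\[
d_k:=\int_{I_k}h_x^2,\qquad d_0:=0,\qquad H_k:=E(u;I_k)-\frac\pi2,\qquad D_*:=\int_a^b\nu_x^2,
\]
with $D_*=0$ if $M=0$. Let $d^i$ and $H^i$ be the sums of $d_k$ and $H_k$ over $1\le k\le i$, and let $d:=d^{2n}$. Since $D=o(1)$, (P3) applies to every kink.

\medskip\noindent{\bf Confinement and mass balance.} Suppose that $b_{2n}<X$. Then $\sigma=h_x$ on $(x_0,Y)$, so that
\begin{equation}\label{Theta}
\Theta\ge\widetilde D-2jh(Y),\qquad \widetilde D:=\int_{x_0}^Y\sigma^2+\int_Y^\Lambda\nu_x^2,
\end{equation}
with equality for a.e.\ $t$. By (P3), $h(Y)^2\le Cd_{2n}\le C(\widetilde D+j^2)$. Therefore
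\begin{equation}\label{Dt}
\widetilde D\le2\Theta+Cj^2 .
\end{equation}
In stage (G), \eqref{BD} and \eqref{Dt} give
\begin{equation}\label{small}
\sqrt d+\|h_x\|_{L^2(a,b)}\le\big(CK^{-1/2}+o(1)\big)M,
\end{equation}
so (P4) applies to the nucleus. In stage (N) we use the following fact.

\begin{lemma}\label{lem:conf}
Let $1\le A\le C_K$ and $Y\le y\le X-2$. Suppose that $\widetilde D\le Aj^2$ and that $u\le Aj$ on $[y,2X]$. Then the points of $[y+\frac12,2X-\frac12]$ where $u>0$ satisfy $|x-X|\le CA$, and $|\nu|\le CAj$ on their convex hull. If $y=x_0$, the same holds on $[x_0,2X-\frac12]$.
\end{lemma}

\begin{proof}
By (P2), $\nu\le V\le Cj$ at some point within $\pi/2$ of $X$. Hence $\nu(x)\le Cj+j\sqrt{A(|x-X|+2)}$ for $x\ge Y$. By \eqref{V}, on $[y,2X]$ we get
\[
1-h=V-\nu\ge cj|x-X|-CAj .
\]
If $u(x)>0$, then (P2) provides a point within $\frac12$ of $x$ where $V-\nu\le9Aj$. This gives $|x-X|\le CA$, and $\nu\ge-9Aj$ at that point. The bound on $\|\nu_x\|_{L^2(Y,\Lambda)}$ completes the proof. Near $x_0$ we apply (P2) to the even extension of $(u,h)$.
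\end{proof}

For a.e.\ $t$, $u_t$ vanishes on the intervals where $u$ is $0$ or $2$, so $\sigma$ is constant on each of them. Let $q_k$ be its value on $\Pi_k$, and let $q_{2n}=j-M'$ be its value just to the right of $b_{2n}$. For a.e.\ $t$ with $M>0$,
\begin{equation}\label{mass}
M'=\frac{\nu(b_{2n})-\nu(a)}{a-b_{2n}},\qquad \nu(b_{2n})=j\zeta+O(j+\sqrt d),\qquad \frac13\le j(a-b_{2n})\le2 .
\end{equation}
The formula for $\nu(b_{2n})$ holds throughout (N) and (G). Lemma~\ref{lem:conf} in stage (N) and (P4) in stage (G) give $|\nu(a)|\le2$. Hence $|M'|+|q_{2n}|\le Cj$.

\medskip\noindent{\bf Energy of the kinks.} Integrating $\sigma$ over $\Pi_k$ and using (P3), we obtain, for $k<2n$,
\begin{equation}\label{q}
|q_k-r_k|\le C\frac{\sqrt{d_k+d_{k+1}}}{\ell_k},\qquad 0\le r_k\le Cj\min\Big\{1,\frac{(a_{k+1}-X)_+}{\ell_k}\Big\},
\end{equation}
where $r_k$ is the mean of $V_x+j$ over $\Pi_k$.

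Locally in time, each kink and the nucleus lie in fixed intervals near whose ends $u$ is constant. Their energies and the positions $Y_k$ are therefore absolutely continuous. Since $\xi u_t=0$ a.e., \eqref{eq} gives
\begin{equation}\label{Ydot}
2Y_k'=(-1)^k(q_k-q_{k-1})
\end{equation}
and
\[
H_k'=\int_{I_k}h\sigma_x=[h\sigma]_{a_k}^{b_k}-\int_{I_k}h_x\sigma\le-\frac12d_k+C(q_{k-1}^2+q_k^2)+Cj^21_{\{b_k>X\}} .
\]
The constant in front of the fluxes is absolute. We sum over $k\le i$ and fix $\ell_*$ so large that \eqref{q} allows us to absorb the terms $(q_k-r_k)^2$ with $k<i$. In view of \eqref{geo},
\begin{equation}\label{Hode}
(H^i)'+\tfrac14d^i\le Cq_i^2\quad(i\le2n-2),\qquad (H^{2n})'+\tfrac14d\le Cj^2,\qquad 0\le H^i\le Cd^i .
\end{equation}
In stage (G), let $H_*:=E(u;(a,b))-e(M)$ and $d_*:=\int_a^bh_x^2$. The same computation, with $h-e'(M)$ in place of $h$, yields
\begin{equation}\label{Hstar}
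H_*'+\tfrac14d_*\le Cj^2,\qquad 0\le H_*\le Cd_*,\qquad |\sqrt{d_*}-\sqrt{D_*}|\le Cj .
\end{equation}

We use the following consequence of Gronwall's lemma. Suppose that $y'+\frac14z\le f^2$ and $0\le y\le Cz$ on an interval starting at $s$. Divide it into unit intervals $T_0,T_1,\dots$, the last one possibly shorter. Then
\begin{equation}\label{gron}
\sup_{T_i}y+\int_{T_i}z\le Ce^{-ci}y(s)+C\sum_{l\le i}e^{-c(i-l)}\int_{T_l}f^2 .
\end{equation}
Since $|M'|\le Cj$, a complete stage (G) lasts at least $c/j$. At its start, $H^{2n}$ and $H_*$ are $o(1)$. By \eqref{Hode}--\eqref{gron}, both are at most $Cj^2$ at its end. So every cycle starts with $H^{2n}\le Cj^2$, and \eqref{gron} gives
\begin{equation}\label{dint}
H^{2n}(t)+\int_{t-1}^td\le Cj^2 .
\end{equation}
Here and below, integrands are taken to be zero before $t_0$.

A cycle lasts at most $Cx_n^2$. By \eqref{q} and \eqref{dint}, the integral of $|q_{2n-1}|$ over stages (N) and (G) is at most $C$. Now use \eqref{Ydot}, $j=2\rho X'$ and $1/j=X/\kappa$. For $s<t$ in these two stages we find
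\begin{equation}\label{zeta}
\zeta(t)-\zeta(s)=\gamma\,(X(t)-X(s))+O(1),
\end{equation}
where $\gamma=(\Gamma-1)/\kappa>0$ if $n\ge1$, and $\gamma=(\kappa-1)/\kappa>0$ if $n=0$.

\medskip\noindent{\bf Bounds at every time.} We have $\int_{I_k}u_t^2=-\int_{I_k}u_{xt}\sigma$ and $\int_a^bu_t^2=-\int_a^bu_{xt}\nu_x$. Moreover, $u_t$ is supported in $(x_0,2X)$, where $|W_t|\le Cj^2$. Hence \eqref{Dineq} implies
\[
D(t)\le D(s)+C\int_s^t(d+D_*+j^2).
\]
By \eqref{q}, $D\le C(j+d+D_*)$ a.e. When $b_{2n}<X$, \eqref{q} and \eqref{Theta} also give $\Theta\le C(d+D_*+j^2+M'^2/j)$ a.e. Finally, $j^2(Y-x_0)$ varies by $O(j^2)$ in unit time. Averaging over $s\in(t-1,t)$ and using \eqref{dint}, we conclude that
\begin{equation}\label{point}
D(t)\le Cj+C\int_{t-1}^tD_*,\qquad \Theta(t)\le Cj^2+C\int_{t-1}^t\Big(D_*+\frac{M'^2}j\Big).
\end{equation}
The second bound holds in stages (N) and (G), including the starting time of (N).

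\subsection{Step (III)}

We consider stage (N). By Lemma~\ref{lem:conf}, $|\nu(a)|\le C_Kj$. So \eqref{mass} gives
\begin{equation}\label{massN}
\big|(a-b_{2n})M'-j\zeta\big|\le C_Kj\qquad\text{a.e.\ in }\{M>0\}.
\end{equation}
If $M(t)>0$, then $M'>0$ on a set of earlier times of positive measure, and $\zeta\ge-C_K$ at those times. By \eqref{zeta}, $\zeta(t)\ge-C_K$. Since $\zeta\le j^{-1/4}$, we deduce that $|M'|\le Cj^{7/4}$ a.e.\ in this stage.

\medskip\noindent{\bf The energy barrier.} Take $B$ and $\beta$ from Proposition~\ref{prop:gap} with $R=K^3$. Let $U(y):=u(X+y)/j$ be the rescaled nucleus, and set
\[
\mathcal E:=\int_a^b\Big(\frac{u_x^2}2-\frac{u^2}2+Vu\Big),\qquad Z:=\mathcal E-j^2B(M/j).
\]
By \ref{A2}, $V(X+y)/j=V_0(y)+o(1)$ for $|y|\le R$. Hence $\mathcal E=j^2(\J(U)+o(1))$, and in particular $Z\ge-2j^2$. We have
\[
\mathcal E'=\int_a^b(\nu u_t+V_tu)=-D_*+\nu(a)M'+O(j^2M).
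\]
Since $|j'|\le Cj^3$, it follows that
\begin{equation}\label{Z}
Z'\le-D_*+C_Kj^{11/4}.
\end{equation}

At the start of the stage, $Z=-j^2B(0)<0$. Suppose that $0<Z<\beta j^2/2$ at some time. Then $M>0$ and (Q1) applies to $U$. On $\{U>0\}$ we have $V_0-U''-U=\nu/j+o(1)$. So the oscillation of $\nu$ on $[a,b]$ is at least $\beta j/2$, which gives $D_*\ge c_Kj^2$. By \eqref{Z}, $Z'<0$ at almost every such time. Therefore
\[
-2j^2\le Z\le0\qquad\text{throughout stage (N).}
\]
Integrating \eqref{Z} now gives $\int_{t-1}^tD_*\le3j^2$. By \eqref{point} and \eqref{Dt},
\begin{equation}\label{impN}
\Theta\le Cj^2,\qquad\widetilde D\le Cj^2\qquad\text{in stage (N)}.
\end{equation}
It is essential that $C$ is independent of $K$ here.

From $Z\le0$ and $\iota(m)\le Cm$ we get $\int_a^b(u_x^2-u^2)\le C(M+j)^2$. The maximum $S$ of the nucleus thus satisfies
\[
S^2\le\frac12\int_a^b(u_x^2+u^2)\le SM+C(M+j)^2 .
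\]
Together with Lemma~\ref{lem:conf}, this yields
\begin{equation}\label{impN2}
S+|\nu(a)|\le C(M+j),\qquad [a,b]\subset[X-CK,X+CK].
\end{equation}

\medskip\noindent{\bf The time of nucleation.} If $\zeta$ exceeds a suitable $C_K$, then $\nu(b_{2n})>0$. For a.e.\ such time $M>0$, since otherwise $\nu(b_{2n})=\nu(X)=h(X)-1\le0$. Enlarging $C_K$, we then have $M'\ge j^2$ by \eqref{massN}. By \eqref{zeta}, once $\zeta$ exceeds a larger constant it stays above this threshold, and $M$ reaches $Kj$ before $X$ has advanced by a further $C_K$. Hence
\begin{equation}\label{zup}
\zeta\le C_K\qquad\text{in stage (N)}.
\end{equation}
On the other hand, by \eqref{impN} and \eqref{impN2}, estimate \eqref{massN} holds with $C$ in place of $C_K$ when $0<M\le j$. Arguing as after \eqref{massN}, we obtain
\begin{equation}\label{zlow}
\zeta\ge-C\qquad\text{whenever }M>0\text{, in stages (N) and (G)}.
\end{equation}

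\medskip\noindent{\bf The nucleus becomes a single drop.} Consider the final time of the stage, when $M=Kj$. By (Q2), $\|U-U_K\|_\infty\le1$. The function $jU_K(\cdot-X)$ is a drop for an admissible pair with $|h'|\le Cj$. By (P4), the nucleus is therefore uniformly within $Cj$ of an exact drop $\bar u$ of mass $Kj$, located within distance $C$ of $X$.

For large $K$, \eqref{impN} allows us to apply (P5). Thus $u$ has exactly one drop in $J_{3/2}$, and $\nu\le-cKj$ there. By \eqref{V} and \eqref{impN}, on $[b_{2n},2X]$ we have
\[
1-h=V-\nu\ge cKj+cj|x-X|-Cj\big(1+\sqrt{|x-X|}\big)\ge(cK-C)j .
\]
The nucleus is at most $Cj$ outside the support of $\bar u$. So, for large $K$, (P2) shows that it vanishes outside $J_{3/2}$. It is a single drop with $|a-X|\le C$, and all the requirements of stage (G) hold at this time.

\subsection{Step (IV)}

\noindent{\bf Growth of the drop.} We consider stage (G), which starts at a time $s$. By (P4) and \eqref{small}, for large $K$,
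\[
cM\le-\nu(a)=1-h(a)-V(a)\le CM .
\]
Together with \eqref{mass}, \eqref{small} and \eqref{zlow}, this gives
\begin{equation}\label{growth}
cjM\le M'\le CjM+Cj^{7/4}.
\end{equation}
In particular, $M\ge Kj$. Since $(\log M)'\ge cX'$, the front advances by at most $C\log x_n$ during the stage. By \eqref{zeta}, \eqref{zup} and \eqref{zlow}, taking $\log x_0\ge C_K$,
\begin{equation}\label{zG}
|\zeta|\le C\log x_n .
\end{equation}
By \eqref{impN} and (P4), $H_*(s)\le Cj^2$. Hence \eqref{Hstar} and \eqref{gron} extend the bound $\int_{t-1}^tD_*\le Cj^2$ to this stage. From \eqref{point} and \eqref{growth} we get
\begin{equation}\label{impD}
D\le Cj\ \text{ in all stages},\qquad \Theta\le C(j^2+jM^2)\ \text{ in (N) and (G)}.
\end{equation}

To locate the drop, set $P:=(H_*+\int_a^bVu)/M$. Note that $V(a)\le P+Cj$. At time $s$ we have $MP=\mathcal E+M^2/4\pi$. So $Z(s)\le0$ and the upper bound on $\iota$ give $P(s)\le Cj$. Moreover,
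\[
(MP)'=-D_*+\big(\nu(a)+1-e'(M)\big)M'+O(j^2M).
\]
By (P4), $\nu(a)+1-e'(M)\le P+C(j+\sqrt{D_*})$. Using $cjM\le M'\le Cj$, we obtain
\[
MP'\le-D_*+C(j+\sqrt{D_*})M'+Cj^2M\le CjM' .
\]
Since $j=(1+o(1))j(s)$ in this stage, $P\le Cj(1+\log(M/M(s)))$. Recalling that $M(s)=Kj(s)$, we conclude that
\begin{equation}\label{impG}
V(a)\le CM/K,\qquad |a-X|\le C\log x_n .
\end{equation}

\medskip\noindent{\bf Motion of the last band.} Consider a cycle $n\ge1$. By \eqref{impG} in the previous cycle, at time $\tau_n$ both $Y_{2n-1}$ and $Y_{2n}$ equal $x_n+O(\log x_n)$. By \eqref{geo} and \eqref{q}, $|q_{2n-2}|\le j/2$. In stage (F), the mass $2(Y_{2n}-Y_{2n-1})$ of the last band therefore grows at rate at least $j/2$. Hence
\begin{equation}\label{impl}
\ell_{2n-1}\ge M_*/2-18+c(X-x_n)=\ell_*+32+c(X-x_n).
\end{equation}
This also holds in the later stages, where $\ell_{2n-1}\ge cx_n$. By \eqref{dint}, integrating over the cycle,
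\[
\int\frac{\sqrt d}{\ell_{2n-1}}\,dt\le C\sum_{0\le i\le Cx_n^2}\frac{1/x_n}{1+i/x_n}\le C\log x_n .
\]
Since $r_{2n-1}\ge0$, \eqref{q} and \eqref{Ydot} imply
\[
Y\le x_n+\rho(X-x_n)+C\log x_n .
\]
As $\rho<1$, we have $b_{2n}<X$ once $X-x_n\ge C\log x_n$. This happens within a time $Cx_n\log x_n$, and afterwards all the $r_k$ vanish.

Divide the cycle into unit intervals $T_i$ and write $\tn f:=\sum_i\|f\|_{L^2(T_i)}$. By \eqref{dint}, $\tn{\sqrt d}\le Cx_n$. Then \eqref{geo} and \eqref{q} give
\begin{equation}\label{qlast}
\int|q_{2n-1}|\,dt\le C\log x_n,\qquad \tn{q_{2n-2}}\le C .
\end{equation}

\medskip\noindent{\bf Freezing of the old bands.} Let $n\ge2$. We take square roots in \eqref{gron} and sum. By \eqref{Hode} and \eqref{dint},
\[
\tn{\sqrt{d^i}}\le C/x_n+C\tn{q_i}\qquad(i\le2n-2).
\]
For $i=2n-2$ the right-hand side is at most $C$. Then \eqref{q} gives $\tn{q_{2n-3}}\le C/x_n$. We now take $i=2n-3$ and use \eqref{q} again, to find
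\begin{equation}\label{qold}
\tn{q_k}\le C/x_n\qquad\text{for all }k\le2n-3 .
\end{equation}
The last bound is summable over the cycles. By \eqref{Ydot}, \eqref{qlast} and \eqref{qold}, we obtain the following for each $k\ge1$:
\begin{itemize}[nosep]
\item the total variation of $Y_{2k-1}$ after $\tau_k$ is at most $C\log x_k$;
\item $Y_{2k}-\rho X$ changes by at most $C\log x_k$ during cycle $k$;
\item the total variation of $Y_{2k}$ after $\tau_{k+1}$ is at most $C$.
\end{itemize}
Consequently,
\begin{equation}\label{impY}
\text{the left-hand side of \eqref{BY} is at most }C\log x_k .
\end{equation}

\subsection{Step (V)}

We fix $K$ large and then $x_0$ large. Estimates \eqref{impN2}, \eqref{zup}, \eqref{growth}--\eqref{impl} and \eqref{impY} improve on all the inequalities assumed in Step (I). We have also checked that the end of each stage meets the requirements of the next one.

By uniform continuity and \eqref{Dineq}, there is $\epsilon\in(0,1)$, independent of $s$, such that
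\[
\|u(t)-u(s)\|_\infty\le j(T)^2,\qquad D(t)\le D(s)+j(T)^2\qquad\text{for }s\le t\le\min\{s+\epsilon,T\}.
\]
Suppose that the structure holds up to a time $s$. We show that it persists up to $s+\epsilon$, or up to the end of the current stage if that comes first.

By (P3), each kink of $u(s)$ is within $o(1)$ of an exact kink. In stage (G), by (P4) and \eqref{impD}, the nucleus is within $(C/K+o(1))M$ of an exact drop. So (P5) applies at each later time $t$ with the same exact profiles. We use it first for the kinks, which gives \eqref{Dt} at time $t$, and then for the drop. Thus the kinks and the drop persist, and $u$ keeps its value $0$ or $2$ at the ends of the corresponding intervals $J_1$. Also $u(x_0)=0$, by (P2) and even reflection, since $h=o(1)$ near $x_0$.

It remains to show that nothing appears between these intervals. We check the hypothesis of Lemma~\ref{lem:pure} in each case.
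\begin{itemize}
\item \emph{To the left of the last kink.} At the ends of each interval $|h|\le1/4$. By \eqref{geo}, $V$ differs from an affine function by $o(1)$. Hence $|\bar h|\le1/4+o(1)$.
\item \emph{To the right of the last kink, in stage} (F). Here $\bar\nu\le\frac14-1+\frac12+o(1)<0\le V$. For $n=0$ we already know that $u=0$.
\item \emph{To the right of the last kink, in stage} (N). Lemma~\ref{lem:conf}, with $y=b_{2n}(s)$ and $A=CK$, shows that $u$ vanishes up to $2X-\frac12$, except where $|x-X|\le CK$. On $(\frac32X(s),\Lambda)$ we apply Lemma~\ref{lem:pure}. Indeed, $h\le1$ at the left end and $V$ is nondecreasing there.
\item \emph{To the right of the last kink, in stage} (G). By (P5) and \eqref{impG}, $\nu\le-cM$ at both ends of the interval $J_1$ around the drop. So $\bar\nu<0\le V$ to the right of the drop. Let $(y,y')$ be the interval on its left. There the slope of $\bar\nu$ is $O(j)$, and $j|y'-X|\le CM/K$. Hence $\bar\nu<0\le V$ on $[\min\{X,y'\},y']$. On $[y,\min\{X,y'\}]$ the function $\bar h$ is affine and at most $1$ at both ends.
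\end{itemize}
The remaining inequalities of Step (I) persist because they hold with a margin at time $s$. The structure holds initially, when $u=0$, and only finitely many stages fit into $[t_0,T]$. Hence it holds on all of $[t_0,T]$.

In particular, $u=0$ and $\mu_x=0$ for $x\ge2X$. Since $g$ is nondecreasing in $x$, the constant extension beyond $\Lambda$ solves the problem on the half-line. Conversely, every solution on the half-line solves \eqref{VI} for large $\Lambda$. As $T$ is arbitrary, we obtain global existence and uniqueness. Since $X\le Cx_n$ in cycle $n$, every cycle is completed.

Statement (i) follows from the structure, together with (P3), \eqref{zeta}, \eqref{impN2}, \eqref{zlow}, \eqref{zG} and \eqref{impG}. Statement (ii) follows from \eqref{impY}. For $n\ge1$, we evaluate \eqref{zG} and \eqref{impY} at $\tau_{n+1}$ and get
\[
(1-\rho)(x_{n+1}-x_n)-x_{n+1}/\kappa=O(\log x_n).
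\]
For $n=0$ the factor $1-\rho$ is replaced by $1$. This proves (iii). Summing the errors, we find $x_n=Q(1+p)^n+O(\log x_n)$ for some $Q\ge0$. Since $x_n\to\infty$, necessarily $Q>0$.

Finally, each $Y_k$ has finite total variation after $\tau_{k+1}$, and $d\le Cj\to0$. By (P3), each kink converges to an exact kink. Now (iv) follows from (ii) and (iii), and Theorem~\ref{thm:main} is proved.\qed

\section{Application to the Flory--Huggins potential}\label{sec:log}

For $\vartheta\in(0,1]$, we replace $I_{[-1,1]}$ in \eqref{s2} by
\[
\widehat\beta_\vartheta(r):=\frac\vartheta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big],\qquad|r|\le1 .
\]
On $\Omega=(x_0,\Lambda)$, with no-flux conditions at $\Lambda$, a solution is a function
\[
u_\vartheta=1+\varphi_\vartheta\in H^1(t_0,T;\mathcal H)\cap L^\infty(t_0,T;H^1(\Omega))
\]
with values in $\mathcal K$ and $u_\vartheta(t_0)=0$. It must satisfy \eqref{VI} with $\int_\Omega(\widehat\beta_\vartheta(v-1)-\widehat\beta_\vartheta(u_\vartheta-1))$ added on the left.

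\begin{theorem}\label{thm:log}
In the setting of Theorem~\ref{thm:main}, let $N\ge1$, $T=\tau_{N+1}$ and $\Lambda\ge3X(T)$. Then the Flory--Huggins problem has a unique solution, and $\varphi_\vartheta\to\varphi$ uniformly on $\overline\Omega\times[t_0,T]$ as $\vartheta\to0$. In particular, for small $\vartheta$ it displays the first $N$ bands with any prescribed accuracy.
\end{theorem}

\begin{proof}
The functional $E(v;\Omega)+\int_\Omega\widehat\beta_\vartheta(v-1)$, extended by $+\infty$ outside $\mathcal K$, is lower semicontinuous on $\mathcal H$ and finite at $0$. It becomes convex after adding a multiple of $\|v\|_*^2$. Since $W(x_0)=1$, we have $|(W-1,v)|\le\|W_x\|\,\|v\|_*$, so the forcing belongs to $L^2(t_0,T;\mathcal H)$. Existence, uniqueness and the energy identity thus follow from the theory of subdifferential flows \cite[Ch.~III]{Bre}. The energy identity bounds $u_\vartheta$ in $L^\infty(t_0,T;H^1(\Omega))$, uniformly in $\vartheta$.

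Let $v=u_\vartheta-u$. We test each inequality with the other solution and use $0\le\widehat\beta_\vartheta\le\vartheta\ln2$. This gives
\[
\frac12\frac d{dt}\|v\|_*^2+\|v_x\|^2\le\|v\|^2+\vartheta\Lambda\ln2 .
\]
By the lemmas of Ehrling and Gronwall, $v\to0$ in $C([t_0,T];\mathcal H)$. Together with the $H^1$ bound, this yields uniform convergence.
\end{proof}

\section{Final comments and future work}\label{sec:final}

The condition $\chi>0$ confines the nucleus on the side ahead of the front, and Proposition~\ref{prop:gap} relies on it. We expect the same laws for $g=0$, but we have not proved this. For the Flory--Huggins potential we obtain only finitely many bands at a given temperature. At fixed $\vartheta$ the dilute phase stores mass, so a different coefficient $p$ is to be expected, and nucleation is no longer quasi-static. Other open problems are reaction zones of positive width, circular fronts, and the stability of planar bands under transversal perturbations.

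\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
(P1). Let $S=\max u\le2$. We have
\[
\tfrac12u'^2+\tfrac12u(S-u)\ge|u'|\sqrt{u(S-u)},
\]
and $u$ crosses $[0,S]$ at least twice. Hence $E(u;\R)\ge M-SM/2+\pi S^2/4$. The minimum of this expression over $S\in[0,2]$ is $e(M)$.

(P2). Let $\theta=\min_J(1-h)$ and $S=\max_Ju$. We may assume that $\theta>S$ and $u'(x)\ge0$. Where $u>0$ we have $u''\ge\theta-S$. Hence $u$ stays positive to the right of $x$, and $S\ge u(x+\frac12)\ge(\theta-S)/8$. For the second claim, let $x$ be the midpoint of the interval. Integrating over it,
\[
\int(1-h)\cos(y-x)\,dy\ge\int(u''+u)\cos(y-x)\,dy=u(x+\tfrac\pi2)+u(x-\tfrac\pi2)\ge0 .
\]

(P3). We may take $I=(0,\ell)$ and $u(0)=0$. With $A=1-h(0)$, variation of constants gives
\begin{equation}\label{ode}
u=A(1-\cos x)+O(\eta)\qquad\text{in }C^1(\bar I).
\end{equation}
The conditions $u(\ell)=2$, $u'(\ell)=0$ and $\ell\le9<3\pi$ imply $\ell=\pi+O(\eta)$ and $A=1+O(\eta)$. Only the energy bound remains to be shown. Its lower part is proved as in (P1). For the upper part, let $\tilde u=1-\cos(\pi x/\ell)$ and $v=\tilde u-u$. Then $v=O(\eta)$ in $C^1$ and $v$ vanishes at both ends, so
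\begin{equation}\label{taylor}
E(\tilde u;I)-E(u;I)=\int_Ihv+\frac12\int_I(v'^2-v^2)=O(\eta^2).
\end{equation}
Finally, $E(\tilde u;I)=\frac14(\ell+\pi^2/\ell)=\frac\pi2+O(\eta^2)$.

(P4). The lower energy bound is (P1). A drop of the second type has length at most $C$. By (P3), it satisfies $h=O(\eta)$, $E(u;I)=\pi+O(\eta^2)$ and $M\ge2\pi-C\eta$, and the claims follow.

For a drop of the first type, \eqref{ode} holds on $I=(0,\ell)$. Thus $M=A(\ell-\sin\ell)+O(\eta)$, so $A\ge cM$ if $\eta_0$ is small. Since $u(\ell)=u'(\ell)=0$, $\ell$ is within $O(\eta/A)$ of $0$ or $2\pi$. The first case would give $M=O(\eta)$, which is excluded. Hence $\ell=2\pi+O(\eta/A)$ and $A=M/2\pi+O(\eta)$. As $A\le1+C\eta$, we get $h=e'(M)+O(\eta)$ and the closeness to an exact drop.

Now take $\tilde u=\frac M\ell(1-\cos(2\pi x/\ell))$. Then $\int_Iv=0$, so \eqref{taylor} holds again. Moreover,
\[
E(\tilde u;I)=M+M^2\Big(\frac{\pi^2}{\ell^3}-\frac3{4\ell}\Big)=M-\frac{M^2}{4\pi}+O(\eta^2)\le e(M)+C\eta^2,
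\]
because the bracket is stationary at $\ell=2\pi$.

(P5). We have $\bar u''+\bar u=A$ on $\{0<\bar u<2\}$. Test the equation for $u-\bar u$ with a bump function supported in $\{A/2<\bar u<3A/2\}$. This gives $|1-h-A|\le C\eta_0A$ on $J_2$. By (P2) and its symmetric version, $u=\bar u$ at all points of $J_{3/2}$ farther than $\frac12$ from $\{0<\bar u<2\}$. So the components of $\{0<u<2\}\cap J_{3/2}$ have length at most $2\pi+2<9$.

Since $|u''|\le CA$, interpolation gives $|u'-\bar u'|\le C\sqrt{\eta_0}A$. Hence $u$ is strictly monotone on each component of $\{A/2\le\bar u\le3A/2\}$. By the equation, $u$ is convex on each component of $\{\bar u\le A/2\}$ and concave on $\{\bar u\ge3A/2\}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By homogeneity, the proof of (P1) gives $\int(U'^2-U^2)\ge-m^2/2\pi$. The competitor $\frac m{2\pi}(1+\cos y)1_{\{|y|\le\pi\}}$ gives the upper bound on $\iota$. The function $\iota(m)/m$ is an infimum of affine functions of $m$, hence concave. So $\iota$ is continuous on $[0,\infty)$.

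Call a nonnegative, compactly supported $U\in W^{2,\infty}(\R)$ \emph{critical} if $U''+U=V_0-\lambda$ on $\{U>0\}$ for some constant $\lambda$. Multiplying by $U'$, we see that $\int V_0'U=0$ on each bounded component of $\{U>0\}$. Each such component must therefore contain $0$. So if $U\ne0$, there is exactly one component $(a,b)$. We call $U$ \emph{short} if $b-a<2\pi$.

\smallskip\noindent\emph{Minimizers are short.} Minimizers exist by the direct method, because $V_0\to\infty$ at infinity. They solve an obstacle problem with a Lagrange multiplier. So they are in $W^{2,\infty}_{\rm loc}$ and satisfy the equation above on $\{U>0\}$. No component is longer than $2\pi$. Otherwise, adding a small multiple of one period of a sine of wavelength larger than $2\pi$ would lower $\J$. Hence minimizers are critical. If $b-a=2\pi$, with midpoint $z$, then
\[
0=\int_a^b(U''+U)\cos(y-z)\,dy=\int_a^bV_0\cos(y-z)\,dy=-(1+\chi)(1+\cos z)<0,
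\]
which is absurd.

\smallskip\noindent\emph{A short critical function is determined by its mass.} Let $U_1,U_2$ be short and have the same mass. Let $(a_i,b_i)$ be their positivity intervals, and set
\[
\omega_i(y):=\sin\frac{y-a_i}2\,\sin\frac{b_i-y}2\,1_{(a_i,b_i)}(y).
\]
On $(a_i,b_i)$, $\omega_i'$ is a sinusoid of frequency one. Hence
\[
\int V_0'\omega_i=-\int_{a_i}^{b_i}(U_i''+U_i)\omega_i'=0 .
\]
Suppose that the intervals are not nested, say $a_2<a_1$ and $b_2<b_1$. Since $\cot$ is decreasing on $(0,\pi)$, the ratio $\omega_1/\omega_2$ is strictly increasing on $(a_1,b_2)$. Therefore $\omega_2(0)\omega_1-\omega_1(0)\omega_2$ has the sign of $y$ on $(a_2,b_1)$. So does $V_0'$, which contradicts the last identity. Thus the intervals are nested.

Next, $V_0-\lambda_i=U_i''\ge0$ at $a_i^+$ and at $b_i^-$, so $V_0\ge\lambda_i$ outside $(a_i,b_i)$. Hence $f_i:=V_0-\lambda_i-U_i''-U_i$ satisfies $f_i\ge0$ and $f_iU_i=0$. For $v=U_1-U_2$ we get
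\[
\int(v'^2-v^2)=\int(f_1-f_2)v\le0 .
\]
But $v$ has zero mean and is supported in an interval shorter than $2\pi$. By Wirtinger's inequality, $v=0$. So the minimizer $U_m$ is unique, and it is the only short critical function of mass $m$.

\smallskip\noindent\emph{The gap.} Consider the functions $U$ as in the statement for which $\J(U)\le\iota(m)+1$ and $f:=V_0-U''-U$ has oscillation at most $1$ on $\{U>0\}$. They are bounded in $H^1$. At a maximum point of $U$ we have $f\ge-\max U$. At a point of $\{U>0\}$ where $U''\ge0$ we have $f\le\max_{[-R,R]}V_0$. So these functions are bounded in $W^{2,\infty}$ and precompact in $C^1$. If the oscillation of $f$ tends to zero along a convergent sequence, the limit is critical.

We claim that, for some $\delta\in(0,1)$, no critical function supported in $[-R,R]$ with $m\le K$ satisfies $0<\J(U)-\iota(m)\le\delta$. Otherwise, a sequence of critical functions which are not short would converge to a minimizer, possibly zero. The limit would solve $U''+U=V_0-\lambda$ on an interval of length at least $2\pi$, and would vanish on a subinterval. This is impossible, because $V_0$ is not constant on any interval.

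By compactness and the uniqueness of $U_K$, we may decrease $\delta$ so that $m=K$ and $\J(U)\le\iota(K)+\delta$ imply $\|U-U_K\|_\infty\le1$. Choose $B\in C^1([0,K])$ with $|B-\iota-\delta/2|\le\delta/8$. Then (Q2) holds for every $\beta\le\delta/8$. If (Q1) failed for all such $\beta$, we would obtain in the limit a critical function with $\J(U)=B(m)$. This contradicts the choice of $\delta$.
\end{proof}

\end{document}
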